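\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title{A quantum Lefschetz formula for Hodge integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\st}{\mathbf{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\begin{abstract}
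We prove a closed formula, valid in every genus, for the $\lambda_g$-integrals of a complete intersection in terms of twisted Gromov--Witten invariants of the ambient variety, under a mild condition on the degrees.
It has the shape of Gu\'er\'e's formula for chain polynomials but needs no group action: the equivariant weights are ratios of Euler characteristics.
The formula extends to primitive cohomology classes.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Let $Y$ be a smooth hypersurface in a smooth projective variety $X$, cut out by a section of an ample line bundle $L$.
In genus zero, the virtual class of stable maps to $Y$ is obtained from that of $X$ by capping with the Euler class of $\pi_*f^*L$ \cite{KKP}.
In positive genus, $R\pi_*f^*L$ is no longer a vector bundle, and its equivariant Euler class \cite{CG} has poles.
Corrected formulae are known in low genus \cite{LZ,LLO}, and there are recursive methods in all genera \cite{MP,FL,CJR,ABPZ}.

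Gu\'er\'e found that this difficulty can disappear after multiplication by the top Chern class $\lambda_g$ of the Hodge bundle $\EE$.
In the quantum singularity theory of a chain polynomial, the product of $\lambda_g$ with the virtual class is a limit of equivariant Euler classes with carefully chosen weights \cite{G1,G2}.
In \cite{G3}, he explained these weights by a torus action on a one-parameter deformation of the polynomial, and he pointed out the lack of a general description of Hodge integrals in Gromov--Witten theory.
In \cite{G4}, he treated hypersurfaces of chain and loop type in weighted projective spaces.
This method needs both a torus acting on the ambient space and a very special equation.

We show that neither is necessary. Our formula for a hypersurface reads
\begin{equation}\label{intro}
c_g(\EE^\vee) \cap [\Mb_{g,n}(Y,\beta)]^\vir
=\lim_{q \to 0}\; e_q(\EE^\vee)\, e_{q_1}(R\pi_*f^*L) \cap [\Mb_{g,n}(X,\beta)]^\vir,
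\end{equation}
where
$$q_1=\frac{\chi(X)}{\chi(X \setminus Y)}\, q .$$
Here $e_q$ is the equivariant Euler class with weight $q$, and $\chi$ is the topological Euler characteristic.
The equality holds against descendants of classes of $X$ and arbitrary classes of $\Mb_{g,n}$.
The existence of the limit is part of the statement.

Formula \eqref{intro} holds in every embedded projective manifold $X$ with $\chi(X) \neq 0$, for every smooth hypersurface section of degree at least $3$ and dimension at least $2$, with the possible exception of cubic surfaces and cubic threefolds.
Theorem \ref{main} gives the formula for complete intersections.
Theorem \ref{primitive} extends it to primitive classes of $Y$, which are inserted by twisting down $f^*L$ at the markings.

The proof uses the deformation to the normal cone, following Fan and Lee \cite{FL}.
We show that the right-hand side of \eqref{intro} satisfies the same localization recursion as the left-hand side, whatever the weights are.
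The Hodge factor kills all initial conditions of the recursion, for dimension reasons, except constant maps of genus zero and one.
In genus one only the Euler characteristic survives, and one weight suffices to adjust it.

We do not remove the factor $\lambda_g$, which is the larger challenge raised in \cite{G3}.
We do not treat orbifold targets either.

\section{Localization formula for a flag of divisors}\label{section1}

In this section, we set up one recursion for two theories.
No condition on the degrees is needed yet.

\subsection{Hodge integrals and twisted integrals}

We work over $\CC$. Cohomology has complex coefficients, and Koszul signs are understood.
Let $X$ be a smooth connected projective variety of dimension $N$.
Let $L_1,\dotsc,L_r$ be ample line bundles on $X$, with first Chern classes $\ell_1,\dotsc,\ell_r$.
We consider a flag
$$X=Y_0 \supset Y_1 \supset \dotsb \supset Y_r=Y,$$
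where $Y_j$ is a smooth divisor in $Y_{j-1}$ cut out by a section of $L_j|_{Y_{j-1}}$.
We set $m_j=\dim Y_j=N-j$ and we assume $m_r \geq 2$.

For $\beta \in H_2(X,\ZZ)$, we denote by $\Mb_{g,n}(Y_j,\beta)$ the space of stable maps to $Y_j$ whose class in $X$ is $\beta$.
For a vector bundle $F$ on the target, we write $R^\bullet F=R\pi_*f^*F$, where $\pi$ and $f$ are the universal curve and map.
In particular, $R^\bullet\cO=1-\EE^\vee$ in K-theory.
The equivariant Euler class of a K-theory class $K$ is
$$e_w(K)=\sum_{i \geq 0} w^{\mathrm{rk}(K)-i}\, c_i(K).$$

\begin{dfn}
A test class is a polynomial expression in the classes $\psi_i$, in the Chern characters of $R^\bullet F$ for vector bundles $F$ on $X$, and, if $2g-2+n>0$, in classes pulled back from $H^*(\Mb_{g,n})$.
Such an expression makes sense, also equivariantly, for stable maps to any variety over $X$.
\end{dfn}

Let $h$ be an even variable and fix non-zero rational numbers $\kappa_1,\dotsc,\kappa_r$. We set
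$$q=h^2, \qquad q_j=q/\kappa_j, \qquad \sK=H^*(X)[h,h^{-1}], \qquad \epsilon_j=\prod_{i \leq j}(q_i+\ell_i).$$
The element $\epsilon_j$ is invertible in $\sK$.

\begin{dfn}
Let $\gamma$ be a test class.
For $a_1,\dotsc,a_n \in H^*(Y_j)$, the Hodge integral of level $j$ is
$$\langle a_1,\dotsc,a_n \,|\, \gamma \rangle^j_{g,\beta}
=\int_{[\Mb_{g,n}(Y_j,\beta)]^\vir} c_g(\EE^\vee) \prod_{i=1}^n \ev_i^*a_i \cdot \gamma .$$
For $a_1,\dotsc,a_n \in \sK$, the twisted integral of level $j$ is
$$\int_{[\Mb_{g,n}(X,\beta)]^\vir} e_q(\EE^\vee) \prod_{i \leq j} e_{q_i}(R^\bullet L_i) \prod_{i=1}^n \ev_i^*a_i \cdot \gamma \quad \in \CC[h,h^{-1}].$$
\end{dfn}

We speak of the geometric theory and of the twisted theory, and we use the same brackets for both in statements that apply to both.
Each theory has a state space $\st_j$ with a perfect pairing $(\cdot,\cdot)_j$, and adjoint maps $\iota^* \colon \st_{j-1} \to \st_j$ and $\iota_* \colon \st_j \to \st_{j-1}$.
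They are given by the following table, which also fixes the meaning of two scalars $q$ and $\nu$.
$$
\begin{array}{l|c|c|c|c|c}
 & \st_j & (a,b)_j & \iota^* & \iota_* & (q,\nu) \\ \hline
\text{geometric} & H^*(Y_j) & \int_{Y_j} ab & \text{restriction} & \text{Gysin map} & (0,0) \\
\text{twisted} & \sK & \int_X ab\,\epsilon_j & \text{identity} & (q_j+\ell_j)\,\cdot & (q,q_j)
\end{array}
$$
We denote by $\Delta_j \in \st_j \otimes \st_j$ the inverse of the pairing.

\subsection{Graph sums}\label{graphs}

Fix a level $j \geq 1$ and write $L=L_j$ and $\ell=\ell_j$.
Fix $g$, $n$, a non-zero effective class $\beta$, a test class $\gamma$, an integer $0 \leq k \leq n$, and insertions
$$a_1,\dotsc,a_k \in \st_j \qquad \text{and} \qquad a_{k+1},\dotsc,a_n \in H^*(X).$$

We consider connected graphs $\Gamma$ with $n$ legs.
Each vertex $v$ has a sign, a genus $g_v$, and a class $\beta_v$ which is effective or zero.
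Each edge $e$ joins vertices of opposite signs and has a degree $d_e \geq 1$.
The first $k$ legs lie on positive vertices, and
$$\sum_v g_v+h^1(\Gamma)=g, \qquad \sum_v \beta_v=\beta, \qquad \sum_e d_e=\sum_{v \text{ negative}} \ell \cdot \beta_v .$$
There are finitely many such graphs.
Only one of them has no edge. It consists of a positive vertex, and we call it $\Gamma_0$.
In every other graph, all positive vertices satisfy $\ell \cdot \beta_v<\ell \cdot \beta$.

Let $z$ be a new variable. We set $\omega_e=(z+\ell)/d_e$ and
$$\theta_+=e_z(-R^\bullet L)\, e_{\nu-z}(-R^\bullet\cO), \qquad \theta_-=e_{-z}(-R^\bullet L^{-1}).$$
We define $\Cont_\Gamma$ to be $q^{h^1(\Gamma)}/|\mathrm{Aut}(\Gamma)|$ times the contraction of the following tensors.
\begin{itemize}
\item The leg $i$ carries $(z+\ell)a_i$ if $i \leq k$, and $a_i$ otherwise.
\item The edge $e$ carries the bivector
$$\frac{\prod_{0 \leq i<d_e}(\nu-z+i\omega_e)}{d_e \prod_{0<i<d_e}(-i^2\omega_e^2)} \cdot (\iota^* \otimes 1)\Delta_{j-1}.$$
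\item A vertex $v$ of sign $\pm$ carries the multilinear form
$$\Big\langle \;\cdots\; \Big|\; \theta_\pm \prod_{e \ni v} \frac{1}{\pm\omega_e-\psi_e} \Big\rangle^{j(v)}_{g_v,\beta_v},$$
where $j(v)=j$ if $v$ is positive and $j(v)=j-1$ if $v$ is negative.
\end{itemize}
Classes of $X$ attached to an edge, such as $\ell$ in $\omega_e$, multiply the corresponding insertion.

We use the usual conventions at an unstable vertex, that is, when $g_v=0$, $\beta_v=0$, and the valence is at most two.
There $R^\bullet F=F$, and the bracket is the pairing of the product of its entries with $1$.
The product over edges means $\pm\omega_e$ for a single edge, $1$ for an edge and a leg, and $\pm(\omega_e+\omega_{e'})^{-1}$ for two edges.

Finally, we distribute the test class $\gamma$ over the graph.
We replace $R^\bullet F$ by the sum of the classes $R^\bullet F$ of the vertices minus one copy of $F$ for each edge.
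We put $\psi_i$ on the vertex of the leg $i$, with $\psi_i=\mp\omega_e$ if this vertex is unstable.
We pull back classes of $\Mb_{g,n}$ to the product of the spaces of stable curves of the vertices.
Thus $\gamma$ becomes a sum of products of test classes on vertices and of elements of $H^*(X)[z]$ on edges.
This expression is the same in the two theories.

\subsection{Localization formula}

\begin{thm}\label{loc}
In both theories, the expression
\begin{equation}\label{poly}
\sum_\Gamma \Cont_\Gamma+\frac{1}{z-\nu}\,
\big\langle \iota_*a_1,\dotsc,\iota_*a_k,a_{k+1},\dotsc,a_n \,\big|\, c_g(\EE^\vee)\gamma \big\rangle^{j-1}_{g,\beta}
\end{equation}
is a polynomial in $z$.
\end{thm}

\begin{proof}
Let $P=\PP(L \oplus \cO)$ be the bundle of lines over $X$, with coordinates $[u:u']$.
Let $\CC^*$ act by scaling $u$, with equivariant parameter $z$.
The fixed divisors are $D_+=\{u=0\}$ and $D_-=\{u'=0\}$, and their normal bundles have equivariant classes $\pm(z+\ell)$.
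Let $\Mb(P)$ be the space of stable maps to $P$ of class $\beta$ over $X$ and of degree zero on $D_-$.

We apply the virtual localization formula \cite{GP}.
The fixed loci of $\Mb(P)$ are indexed by the graphs of Section \ref{graphs}, without the condition on the first $k$ legs.
Vertices of sign $\pm$ map to $D_\pm$.
An edge $e$ is a cover $C_e$ of a fiber, totally ramified at two points $x_\pm$, with tangent classes $\pm\omega_e$ there.
Up to the factor $1/(|\mathrm{Aut}(\Gamma)|\prod d_e)$, the virtual class of the fixed locus is the product of those of the vertices, cut by one diagonal of $X$ for each edge.

For an equivariant bundle $F$ on $P$, the normalization sequence gives
\begin{equation}\label{norm}
R^\bullet F=\sum_v (R^\bullet F)_v+\sum_e R\Gamma\big(C_e,f^*F(-x_+-x_-)\big).
\end{equation}
The edge term is $-F$ if $F$ comes from $X$.
For $F=\cO(D_+)$, it has Chern roots $i\omega_e$ with $0<i<d_e$.
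For $F=T_{P/X}$, it has Chern roots $i\omega_e$ with $|i|<d_e$, and the root $0$ cancels the infinitesimal automorphism of $(C_e,x_\pm)$.
The remaining deformations and automorphisms of the curve give the factors $(\pm\omega_e-\psi_e)^{-1}$ and their unstable versions.
We also have $e_q(\EE^\vee)=q^{h^1(\Gamma)}\prod_v e_q(\EE_v^\vee)$.

\emph{The twisted theory.}
We regard $\nu$ as independent of $h$, and we specialize it to $q_j$ at the end. Set $w=\nu-z$.
Let $\widetilde a_i=[D_+]a_i$ for $i \leq k$ and $\widetilde a_i=a_i$ otherwise. Consider the equivariant integral
$$I=\int_{[\Mb(P)]^\vir} e_q(\EE^\vee) \prod_{i<j} e_{q_i}(R^\bullet L_i)\; e_w\big(R^\bullet\cO(D_+)-R^\bullet\cO\big) \prod_i \ev_i^*\widetilde a_i \cdot \gamma .$$
As $\Mb(P)$ is proper, $I$ is a Laurent series in $w^{-1}$ with coefficients in $\CC[h^{\pm1},z]$.

The factor $e_w(\cdots)$ contributes $e_\nu(R^\bullet L)\,e_w(-R^\bullet\cO)$ at a positive vertex, $1$ at a negative vertex, and $\prod_{0 \leq i<d_e}(w+i\omega_e)$ at an edge.
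The bundles $L_i$ with $i<j$ contribute $\epsilon_{j-1}^{-1}$ at an edge, which turns the diagonal of $X$ into $\Delta_{j-1}$.
Therefore $I$ is the expansion of $\sum_\Gamma \Cont_\Gamma$.

This sum is a rational function whose denominator is a monomial in $h$, $z$, $w$, and $\nu=w+z$.
After we multiply it by suitable powers of $w$ and $\nu$, it becomes a polynomial in $w$ whose coefficients lie in $\CC[h^{\pm1},z]$.
Hence it has no pole along $z=0$.

A positive vertex has at most a simple pole along $w=0$, coming from $e_w(-R^\bullet\cO)=e_w(\EE^\vee)/w$.
Each edge has a factor $w$ and exactly one positive end.
So $\Gamma_0$ is the only graph with a pole along $w=0$.
At $z=\nu$, the class $e_z(-R^\bullet L)$ cancels $e_\nu(R^\bullet L)$, the class $e_w(\EE^\vee)$ becomes $c_g(\EE^\vee)$, and $(z+\ell)a_i$ becomes $\iota_*a_i$.
Thus the second term of \eqref{poly} cancels this pole, and \eqref{poly} lies in $\CC[h^{\pm1},\nu^{\pm1},z]$.

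\emph{The geometric theory.}
Let $Z=Y_{j-1}$ and let $s$ be the section defining $Y_j$. The hypersurface
$$\fX=\{t_0u=t_1su'\} \subset P|_Z \times \PP^1$$
is the blow-up of $Z \times \PP^1$ along $Y_j \times \{t=0\}$, where $t=t_0/t_1$.
It is invariant if $\CC^*$ acts on $\PP^1$ with tangent weight $-z$ at $t=0$.
Its fixed components are $Y_j \subset D_+$ and $Z \subset D_-$ over $t=0$, and the fiber $Z$ over $t=\infty$.

For $i \leq k$, let $\widetilde a_i$ be the push-forward of $a_i \times 1$ from the divisor $Y_j \times \PP^1=\{u=s=0\}$ of $\fX$.
Its restrictions to the three fixed components are $(z+\ell)a_i$, $0$, and $\iota_*a_i$.
For $i>k$, let $\widetilde a_i=a_i$.
We integrate $c_g(\EE^\vee)\prod \ev_i^*\widetilde a_i \cdot \gamma$ over the space of stable maps to $\fX$ of class $\beta$ over $X$, of degree zero over $\PP^1$, and of degree zero on $D_-$.
This space is proper, so the result is a polynomial in $z$.

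The maps over $t=\infty$ have inverse normal Euler class $e_z(\EE^\vee)/z$.
Up to a polynomial, they contribute the second term of \eqref{poly}.

The fixed maps over $t=0$ are indexed by the same graphs as before.
Positive vertices map to $Y_j$, negative vertices map to $Z$, and edges cover fibers of $P$ over points of $Y_j$.
An edge therefore imposes the graph of the inclusion $Y_j \subset Z$, whose class is $(\iota^* \otimes 1)\Delta_{j-1}$.
Over $t \neq \infty$, we have in equivariant K-theory
$$T_\fX=T_Z+T_{P/X}+\big(\cO-\cO(D_+)\big) \otimes \CC_{-z}.$$
At a positive vertex, the summand $-\cO(D_+) \otimes \CC_{-z}=-L$ has weight zero and turns $T_Z$ into $T_{Y_j}$.
By \eqref{norm}, the moving part gives the classes $\theta_\pm$ and the edge factors, with $\nu=0$.
So these fixed loci contribute $\sum_\Gamma \Cont_\Gamma$.
\end{proof}

\begin{cor}\label{rec}
Assume $\ell \cdot \beta>2g-2+k$.
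Remove $\Cont_{\Gamma_0}$ from \eqref{poly} and expand the rest in powers of $z^{-1}$.
In both theories, the coefficient of $z^{2g-2+k-\ell \cdot \beta}$ is
$$(-1)^g \langle a_1,\dotsc,a_n \,|\, \gamma \rangle^j_{g,\beta}.$$
\end{cor}

\begin{proof}
The ranks of $R^\bullet L$ and $R^\bullet\cO$ are $\ell \cdot \beta+1-g$ and $1-g$. Hence
$$\Cont_{\Gamma_0}=(-1)^{g-1} z^{2g-2+k-\ell \cdot \beta}\Big(\langle a_1,\dotsc,a_n \,|\, \gamma \rangle^j_{g,\beta}+O(z^{-1})\Big).$$
The exponent is negative, so the claim follows from Theorem \ref{loc}.
\end{proof}

\begin{rem}\label{shape}
This expresses the integral through integrals of level $j-1$, and integrals of level $j$ with smaller $\ell \cdot \beta$.
Apart from these integrals, their given insertions, and the bivector $\Delta_{j-1}$, the recursion involves only test classes, classes of $X$, and non-negative powers of $q$ and $\nu$.
\end{rem}

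\section{Application to complete intersections}\label{section2}

From now on, we impose the following condition.

\begin{dfn}
The flag is admissible if, for $1 \leq j \leq r$, the class
$$2(K_X+\ell_1+\dotsb+\ell_{j-1})+m_j\,\ell_j$$
is nef on $X$.
\end{dfn}

\subsection{The limit state space}

For $j \geq 1$, the twisted bivector $\Delta_j$ has poles in $h$.
To take the limit in the recursion, we replace $\sH=H^*(X)[h]$ by a self-dual lattice in $\sK$.
We grade $\sK$ by the cohomological degree and by $\deg h=1$, and we set
$$\Lambda_j=\bigoplus_{d<m_j} \sH^d \;\oplus\; \bigoplus_{d \geq m_j} \epsilon_j^{-1}\,\sH^{d+2j} \quad \subset \sK .$$

\begin{lem}\label{lattice}
The space $\Lambda_j$ is a subring of $\sK$ containing $\sH$, and it is a self-dual $\CC[h]$-lattice for $(\cdot,\cdot)_j$.
In particular, $\Delta_j \in \Lambda_j \otimes_{\CC[h]} \Lambda_j$.
Moreover, $\iota^*\Lambda_{j-1} \subset \Lambda_j$ and $\iota_*\Lambda_j \subset \Lambda_{j-1}$.
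\end{lem}

\begin{proof}
Write $m=m_j$.
By definition, $\Lambda_j$ is an $\sH$-module lying between $\sH$ and $\epsilon_j^{-1}\sH$.
For $d \geq 2m$, we have $d+2j \geq 2N$ and so $\Lambda_j^d=\sK^d$.
Thus $\Lambda_j$ contains the product of any two elements of degree at least $m$, and it is a ring.

The pairing $\sK^d \times \sK^{2m-1-d} \to \CC h^{-1}$ is perfect.
By Poincar\'e duality, the orthogonal of $\sH^d$ is $\epsilon_j^{-1}\sH^{2N-1-d}$.
Exactly one of $d$ and $2m-1-d$ is less than $m$, so $\Lambda_j^d$ and $\Lambda_j^{2m-1-d}$ are the orthogonals of each other.
A homogeneous element of degree $2m-1-d$ pairs with $\Lambda_j$ into $\CC[h]$ if and only if it is orthogonal to $\Lambda_j^d$.
This proves self-duality.
The last two inclusions follow from $\epsilon_j=(q_j+\ell_j)\epsilon_{j-1}$ and $m_{j-1}=m+1$.
\end{proof}

The quotient $\overline\Lambda_j=\Lambda_j/h\Lambda_j$ is a graded algebra with a perfect pairing of degree $2m_j$.
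It differs from $H^*(Y_j)$ only in the middle degree, as we now show.
Let $A_j$ be the quotient of $H^*(X)$ by the radical of the form $B_j(a,b)=\int_X ab\,\ell_1 \dotsm \ell_j$.

\begin{lem}\label{split}
Let $S_j$ denote $H^*(Y_j)$ for all $j$, or $\overline\Lambda_j$ for all $j$.
The image of $H^*(X)$ in $S_j$ is $A_j$, and there is an orthogonal decomposition
$$S_j=A_j \oplus V_j$$
with $V_j$ concentrated in degree $m_j$.
The space $V_j$ is killed by $H^{>0}(X)$, and we have $\iota^*V_{j-1}=0$ and $\iota_*V_j=0$.
\end{lem}

\begin{proof}
For $j=0$, we have $S_0=H^*(X)$. Let $j \geq 1$ and $m=m_j$.
The map $H^*(X) \to S_j$ pulls back the pairing to $B_j$.
It is bijective in degrees $d<m$, by the Lefschetz hyperplane theorem or by the definition of $\Lambda_j$.

By the hard Lefschetz theorem on $Y_j$, the radical of $B_j$ is zero in degrees $d<m$.
Therefore $H^{2m-d}(X)$ surjects onto $S_j^{2m-d}=H^d(X)^\vee$, and the kernel is the radical of $B_j$ in that degree.
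By the hard Lefschetz theorem on $Y_{j-1}$, the form $B_j$ is non-degenerate on $H^m(X)=H^m(Y_{j-1})$.
This gives the decomposition.

The space $V_j$ is an $H^*(X)$-module concentrated in one degree, so $H^{>0}(X)$ kills it.
For $v \in V_{j-1}$, the class $\iota^*v$ has degree $m+1$, so it lies in $A_j$.
It vanishes because $(\iota^*v,a)_j=(v,\ell_ja)_{j-1}=0$ for all $a \in H^*(X)$.
Hence $\iota^*S_{j-1}=A_j$, and $\iota_*V_j=0$ by adjunction.
\end{proof}

We call the elements of $V_j$ primitive.
For primitive classes $v_1,\dotsc,v_p$ and a partition $\Pi$ of $\{1,\dotsc,p\}$ into pairs, we denote by $(v)_\Pi$ the product of the numbers $(v_a,v_b)_j$ over the pairs of $\Pi$, with its Koszul sign.

\subsection{Formula for Hodge integrals}

\begin{pro}\label{universal}
Assume that the flag is admissible.
\begin{enumerate}
\item Twisted integrals of level $j$ with insertions in $\Lambda_j$ lie in $\CC[h]$.
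Setting $h=0$, we obtain a limit theory with state space $\overline\Lambda_j$.
\item In the geometric theory and in the limit theory, for $v_1,\dotsc,v_p \in V_j$ and $a_{p+1},\dotsc,a_n \in H^*(X)$, we have
$$\langle v_1,\dotsc,v_p,a_{p+1},\dotsc,a_n \,|\, \gamma \rangle^j_{g,\beta}=\sum_\Pi C_\Pi(\chi_1,\dotsc,\chi_j)\,(v)_\Pi ,$$
where $\chi_i=\chi(Y_i)$ in the geometric theory and $\chi_i=(1-\kappa_1-\dotsb-\kappa_i)\chi(X)$ in the limit theory.
\end{enumerate}
The polynomials $C_\Pi$ are the same in the two theories and do not depend on $v_1,\dotsc,v_p$.
They are computed recursively from the Hodge integrals of $X$, and they are equivariant under permutations of the first $p$ markings, acting on $\Pi$ and on $\gamma$.
\end{pro}

\begin{proof}
Both statements are clear for $j=0$, since $\Lambda_0=\sH$ and $e_q(\EE^\vee)$ is a polynomial in $q$ with constant term $c_g(\EE^\vee)$.
We argue by induction on $j$, and then on $\ell \cdot \beta$, where $\ell=\ell_j$. Write $m=m_j$.

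By linearity, we may assume that the first $k$ insertions are homogeneous of degree at least $m$, and that the others lie in $H^*(X)$.
For (2), we take $k=p$ and, in the limit theory, we lift the $v_i$ to $\Lambda_j^m$.
There are four cases.

\emph{Case 1: $\beta=0$ and $g=0$.}
The moduli space is the product of $\Mb_{0,n}$ with the target, and $R^\bullet F=F$.
The integral is a linear combination of terms $(a_1 \dotsm a_n,b)_j$ with $b \in H^*(X)$, with the same coefficients in both theories.
So (1) follows from Lemma \ref{lattice}.
By Lemma \ref{split}, such a term is given by $B_j$ if $p=0$.
It is the product of $(v_1,v_2)_j$ with the degree-zero parts of the other classes if $p=2$, and it vanishes otherwise.
This proves (2).

\emph{Case 2: $\beta=0$, $g=1$, and $k=0$.}
Write $\lambda=\lambda_1$, so that $\lambda^2=0$.
On $\Mb_{1,n} \times X$, the virtual class is $c_N(X)-\lambda c_{N-1}(X)$, and $R^\bullet L_i=L_i-\EE^\vee \otimes L_i$.
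The twisted class is then
$$(q-\lambda)\big(c_N(X)-\lambda c_{N-1}(X)\big) \prod_{i \leq j}\Big(1+\frac{\lambda}{q_i+\ell_i}\Big)
=-\Big(1-\sum_{i \leq j}\kappa_i\Big)\lambda\, c_N(X)+O(q),$$
because $\ell_i\,c_N(X)=0$.
The geometric class is $-\lambda\,c_m(Y_j)$.
In both theories, we obtain $-\chi_j$ times the integral of $\lambda \prod \ev_i^*a_i \cdot \gamma$ over $\Mb_{1,n} \times \{\mathrm{pt}\}$.

\emph{Case 3: $\ell \cdot \beta \leq 2g-2+k$, outside Cases 1 and 2.}
This includes all remaining cases with $\beta=0$.
We can forget the last $n-k$ markings, since $\beta \neq 0$ or $2g-2+k>0$.
The virtual class, the Hodge bundle, and the classes $R^\bullet L_i$ are pulled back along the forgetful map, see \cite{Beh}.

Admissibility and $m \geq 2$ give
$$-(K_X+\ell_1+\dotsb+\ell_j) \cdot \beta \leq \Big(\frac m2-1\Big)\,\ell \cdot \beta \leq \Big(\frac m2-1\Big)(2g-2+k).$$
Hence the virtual dimension $D$ of $\Mb_{g,k}(Y_j,\beta)$ satisfies
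$$D \leq (3-m)(g-1)+k+\Big(\frac m2-1\Big)(2g-2+k)=g-1+\frac{km}{2}.$$
After capping with $c_g(\EE^\vee)$ and the first $k$ insertions, we get a class of real dimension
$$\delta=2D-2g-\sum_{i \leq k}\deg a_i \leq -2.$$
So the geometric integral vanishes.

The twisted class on $\Mb_{g,k}(X,\beta)$, capped with the first $k$ insertions, is homogeneous of the same dimension.
This means that it equals $\sum_s h^s\alpha_s$, where $\alpha_s$ is a homology class of real dimension $\delta+s$.
It is therefore divisible by $h^2$.
The other insertions and $\gamma$ do not involve $h$, so the twisted integral lies in $h^2\,\CC[h]$.
Both statements hold, with $C_\Pi=0$.

\emph{Case 4: $\beta \neq 0$ and $\ell \cdot \beta>2g-2+k$.}
We apply Corollary \ref{rec} and Remark \ref{shape}.
By Lemma \ref{lattice}, every twisted integral of level $j$ in the recursion has insertions in $\Lambda_j$, and every one of level $j-1$ has insertions in $\Lambda_{j-1}$.
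These integrals lie in $\CC[h]$, by induction or, for unstable vertices, as in Case 1.
This proves (1).

We now set $h=0$, so that $q=\nu=0$ as in the geometric theory. Only trees contribute.
Since $\iota^*V_{j-1}=0$, we may replace $\Delta_{j-1}$ by the inverse of $B_{j-1}$ on $A_{j-1}$, which we lift to one element of $H^*(X)^{\otimes 2}$ for both theories.
Since $\iota_*V_j=0$, the second term of \eqref{poly} vanishes if $p>0$.
We also have $(z+\ell)v_i=zv_i$.

Thus each vertex carries only classes of $X$ and, if it is positive, some of the $v_i$.
The two recursions then agree term by term, and (2) follows by induction.
Every step is equivariant under permutations of the first $p$ markings.
\end{proof}

\begin{thm}\label{main}
Assume that the flag is admissible, and that $\chi(X)$ and all $\chi(Y_{j-1} \setminus Y_j)$ are non-zero. Set
$$q_j=\frac{\chi(X)}{\chi(Y_{j-1} \setminus Y_j)}\,q .$$
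Then for all $g$, $n$, $\beta$, all $a_1,\dotsc,a_n \in H^*(X)$, and every test class $\gamma$, we have
\begin{multline*}
\int_{[\Mb_{g,n}(Y,\beta)]^\vir} (-1)^g\lambda_g \prod_i \ev_i^*a_i \cdot \gamma \\
=\lim_{q \to 0} \int_{[\Mb_{g,n}(X,\beta)]^\vir} e_q(\EE^\vee) \prod_{j=1}^r e_{q_j}(R\pi_*f^*L_j) \prod_i \ev_i^*a_i \cdot \gamma .
\end{multline*}
The integral on the right is a polynomial in $q$.
\end{thm}

\begin{proof}
We have $\kappa_j\chi(X)=\chi(Y_{j-1})-\chi(Y_j)$, so $(1-\kappa_1-\dotsb-\kappa_j)\chi(X)=\chi(Y_j)$ for all $j$.
We apply Proposition \ref{universal} with $p=0$.
\end{proof}

\begin{cor}\label{range}
The formula of Theorem \ref{main} holds in the following cases, where $\dim Y \geq 2$.
\begin{enumerate}
\item The variety $X$ satisfies $\chi(X) \neq 0$, the divisor $H$ is very ample, and $Y \in |dH|$ is smooth with $d \geq 3$, other than a cubic in $\PP^3$ or $\PP^4$.
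\item The variety $Y \subset \PP^N$ is a smooth complete intersection of degrees $d_1 \geq \dotsb \geq d_r \geq 2$, with $d_1 \geq 4$, or with $d_1=3$ and $N \geq 5$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By \cite{Fuj}, the class $K_X+NH$ is nef unless $(X,H)=(\PP^N,\cO(1))$.
As $d(N-1) \geq 2N$, admissibility follows for every other pair.
For $\PP^N$, it means $d(N-1) \geq 2(N+1)$, which excludes only the two cubics.
The bundle $\Omega_X(2H)$ is globally generated, so
$$(-1)^N\chi(X \setminus Y)=\int_X c_N(\Omega_X(dH)) \geq (d-2)^N \int_X H^N>0.$$

(2) By deformation invariance, we may take general equations, so that the flag is smooth.
The step $j=1$ is as above. For $j \geq 2$, we have
$$2(d_1+\dotsb+d_{j-1}-N-1)+(N-j)d_j \geq 2j-4 \geq 0.$$
Moreover, $\chi(Y_{j-1} \setminus Y_j)=1 \pm (\dim V_{j-1}+\dim V_j)$.
This is non-zero, because the primitive cohomology of a complete intersection other than a linear space or a quadric has dimension at least two.
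\end{proof}

\begin{rem}
The right-hand side of Theorem \ref{main} is computed from the Gromov--Witten classes of $X$ by quantum Riemann--Roch \cite{CG}.
For a toric or homogeneous $X$, it is a finite sum over graphs \cite{GP}.
By Proposition \ref{universal}, the coefficients of negative powers of $q$ vanish for every choice of the $\kappa_j$.
This gives relations in the theory of $X$, analogous to the tautological relations of \cite{G2,G3}.
\end{rem}

\begin{rem}
Some restrictions are necessary.
If $Y$ is an ample divisor in an abelian variety, the twisted class vanishes for $(g,\beta)=(1,0)$ whatever the weight, while $\chi(Y) \neq 0$.
If $Y$ is an ample curve in a K3 surface, it vanishes for $(g,\beta)=(2,0)$, while the Hodge integral is $-\chi(Y)\int_{\Mb_2}\lambda_1\lambda_2 \neq 0$.
We do not know how far admissibility can be weakened.
\end{rem}

\begin{exa}
We check the weight directly for $X=\PP^N$ and $Y$ general of degree $N \geq 4$, with $g=1$, $n=0$, and $\beta$ the class of a line.
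We have $\Mb_{1,0}(X,1)=\Mb_{1,1} \times \PP(T_X)$.
Let $\psi$ be the cotangent class of the line, and let $Q$ be the quotient of $T_X$ by its tangent space.
The obstruction bundle is $\EE^\vee \otimes Q$.
With $E=\prod_{i=1}^N(\ell+i\psi)$, the two sides of the formula, multiplied by $24$, are
$$-\int E\,\big(c_{N-1}(Q)-c_{N-1}(Q \otimes L^{-1})\big)
\quad \text{and} \quad
-\int E\,c_{N-1}(Q)+N!\int \frac{q\,\psi^N c_{N-1}(Q)}{q_1+\ell}.$$
We have $\psi\,c_{N-1}(Q)=-c_N(T_X)$ and $(\ell+\psi)\,c_{N-1}(Q \otimes L^{-1})=-c_N(T_X \otimes L^{-1})$.
So the right-hand side minus the left-hand side is $N!\,\big(\chi(X \setminus Y)-\kappa_1\chi(X)\big)$.
It vanishes exactly for the weight of Theorem \ref{main}.
\end{exa}

\subsection{Comparison with previous work}

The shape of Theorem \ref{main}, including the equivariant Hodge factor, is due to Gu\'er\'e \cite{G2,G3,G4}.
In \cite{G3,G4}, the weights come from an action that preserves a family of equations, and the limit exists for that reason.
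Here the torus acts trivially on $X$ and does not preserve the sections defining $Y$.
For hypersurfaces in $\PP^N$ with ambient insertions, both formulae compute the same numbers.
His formula also covers low degrees and chain hypersurfaces in weighted projective spaces.
Ours covers ambient varieties without symmetry, higher codimension, and primitive classes.

The space $\fX$ and the bound $2g-2$ are due to Fan and Lee \cite{FL}.
They express the invariants of a hypersurface with $\ell \cdot \beta>2g-2$ through those of $X$ and those of the hypersurface in low degree.
For $k=0$, the geometric half of Corollary \ref{rec} is their recursion multiplied by $\lambda_g$.
The low-degree unknowns play the same role as the effective invariants of Chen, Janda, and Ruan \cite{CJR}.
The closed formula comes from the twisted half of Theorem \ref{loc} and from the lattice $\Lambda_j$.

Primitive insertions for complete intersections in $\PP^N$ were studied in genus zero by Hu \cite{Hu}.
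Arg\"uz, Bousseau, Pandharipande, and Zvonkine \cite{ABPZ} gave an algorithm for them in all genera, which does not need the factor $\lambda_g$.
Both works use monodromy to reduce to products of pairings.
In Proposition \ref{universal}, this structure comes from the recursion itself.

\subsection{Primitive insertions}

Proposition \ref{universal} determines the Hodge integrals of $Y$ with arbitrary insertions from those of $X$, with no condition on Euler characteristics.
To obtain a closed formula, it is enough to exhibit one primitive class in the limit theory.
It corresponds to twisting down a line bundle at a marking, as is done for broad markings in \cite{G1}.

We keep the hypotheses and the weights of Theorem \ref{main}. Set $m=\dim Y$ and
$$c=q^{m+2}\int_X \frac{\epsilon_{r-1}}{q_r+\ell_r}.$$
By homogeneity, $c$ is a rational number.
For a hypersurface, $c=(-1)^N\kappa_1^{N+1}\int_X \ell_1^N$ is non-zero.

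\begin{thm}\label{primitive}
Assume $c \neq 0$.
Let $v_1,\dotsc,v_p \in H^m(Y)$ be primitive, let $a_{p+1},\dotsc,a_n \in H^*(X)$, and let $\gamma$ be a test class which is symmetric in the first $p$ markings $x_1,\dotsc,x_p$.
The Hodge integral $\langle v_1,\dotsc,v_p,a_{p+1},\dotsc,a_n \,|\, \gamma \rangle^r_{g,\beta}$ of $Y$ vanishes if $p$ is odd.
If $p$ is even, it equals
$$\frac{\sum_\Pi (v)_\Pi}{(p-1)!!}\;
\lim_{q \to 0}\Big(\frac{q^{m+2}}{c}\Big)^{p/2}
\int_{[\Mb_{g,n}(X,\beta)]^\vir} e_q(\EE^\vee) \prod_{j=1}^r e_{q_j}(R\pi_*\mathcal L_j) \prod_{i>p}\ev_i^*a_i \cdot \gamma,$$
where $\mathcal L_j=f^*L_j$ for $j<r$ and $\mathcal L_r=f^*L_r(-x_1-\dotsb-x_p)$.
\end{thm}

\begin{proof}
For odd $p$, there is no partition into pairs.
For even $p$, the symmetry of $\gamma$ shows that all the numbers $C_\Pi$ of Proposition \ref{universal} have a common value $C$.
By the choice of weights, $C$ is the same in the geometric theory and in the limit theory.

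The even element
$$v^\circ=\frac{h^{m+2}}{q_r+\ell_r}=\epsilon_r^{-1}h^{m+2}\epsilon_{r-1}$$
lies in $\Lambda_r^m$.
Its pairing with any class of $X$ is divisible by $h$, so its image in $\overline\Lambda_r$ is primitive.
Moreover, $(v^\circ,v^\circ)_r=c$.
Inserting $v^\circ$ at the first $p$ markings in the limit theory therefore gives $(p-1)!!\,c^{p/2}\,C$.
Finally, we have
$$e_{q_r}(R^\bullet L_r) \prod_{i \leq p}\ev_i^*(q_r+\ell_r)^{-1}=e_{q_r}(R\pi_*\mathcal L_r),$$
which identifies this limit with the integral of the statement.
\end{proof}

\begin{exa}
Let $Y \subset \PP^N$ be a cubic of dimension at least $4$, and take $g=0$, $n=p=4$, $\gamma=1$, and $\beta$ the class of a line.
By homogeneity, we may set $q_1=-3$.
Let $x$ and $y$ be the Chern roots of the dual tautological bundle on the Grassmannian $G$ of lines in $\PP^N$.
The limit in Theorem \ref{primitive} becomes
$$\int_G \frac{(3-2x-y)(3-x-2y)}{(1-x)^3(1-y)^3}=3.$$
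Hence $\langle v_1,v_2,v_3,v_4 \rangle_{0,1}=\sum_\Pi (v)_\Pi$, in agreement with \cite{Hu}.
For a cubic fourfold, this is the Fujiki relation on the variety of lines \cite{BD}.
\end{exa}

\end{document}
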